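\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\overline}
\newcommand{\ka}{\overline{\kappa}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[]{Kodaira additivity, birational variation and Hodge norms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Campana's formula $\ka(X)=\kappa(X_y)+\ka(Y)$ for smooth projective families $f:X\to Y$ whose fibres have semi-ample canonical bundles, or good minimal models. It uses no moduli space, no Viehweg--Zuo sheaf, no special manifolds and no core map. Their place is taken by an elementary $L^2$ estimate for iterated Kodaira--Spencer classes on ramified covers of the fibres, with a constant independent of the cover.
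\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over $\C$. Given a quasi-projective manifold $V$, let $\ol V$ be a smooth projective compactification whose boundary $D_V$ has simple normal crossings. We put $\ol K_V:=K_{\ol V}+D_V$ and $\ka(V):=\kappa(\ol V,\ol K_V)$. Our aim is a simple proof of the following result of Campana.

\begin{theorem}[\cite{Ca22}, Theorem 1 and Remark 2]\label{main}
Let $f:X\to Y$ be a smooth projective morphism of connected quasi-projective manifolds. Suppose that the bundles $K_{X_y}$ are semi-ample, or only that the fibres $X_y$ have good minimal models. Then
$$\ka(X)=\kappa(X_y)+\ka(Y),$$
the case $\ka(Y)=-\infty$ included.
\end{theorem}

\begin{remark}
1. Popa conjectured this formula for arbitrary fibres \cite{Pop}. Partial and conditional results are in \cite{PS22}, \cite{Pa}, \cite{FF}.

2. The proof in \cite{Ca22} combines the core map of \cite{Ca07} with the birational isotriviality of $f$ over special bases (\cite{AC}, \cite{T21}). Most of the difficulty lies in this isotriviality theorem. It requires a moduli space of polarised varieties, the sheaves of \cite{VZ02}, built from logarithmic extensions of Hodge bundles, and their compatibility with the moduli map (\cite{JK}, \cite{T21}). We use none of these results, and we recover the isotriviality theorem (Remark \ref{last}).

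3. The preprints \cite{O26a}, \cite{O26b} treat arbitrary fibres, by heavier means. The upper bound there uses mixed Hodge theory, the algebraicity of period images, the canonical bundle formula and \cite{CP19}. The lower bound is the full logarithmic Iitaka conjecture.

4. Apart from standard material, we quote three theorems: weak positivity (Theorem \ref{wp}), the bigness criterion of Campana--P\u aun (Theorem \ref{cp}), and Kawamata's positivity theorem (Theorem \ref{kaw}). None of them concerns smooth morphisms, and all three already underlie the results quoted in \cite{Ca22}.
\end{remark}

The argument has six steps.

\medskip

1. If $f$ is birationally isotrivial, we compare the pluricanonical forms of $X$ and $Y$ directly (\S\ref{s-iso}).

\medskip

2. In general, the Galois conjugates of a field of definition of $f$ give a fibration $g:Y\dashrightarrow Z$, over whose general fibres $f$ is birationally isotrivial (\S\ref{s-g}). Let $\Delta$ be the divisor on $Z$ which records the multiple fibres of $g$.

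\medskip

3. If $K_Z+\Delta$ is big, weak positivity gives $\ka(V)=\ka(V_z)+\dim Z$ for both $V=X$ and $V=Y$ (\S\ref{s-orb}).

\medskip

4. Let $u$ be a root of a relative pluricanonical form, and let $\theta$ be the Higgs field of the family of covers on which $u$ lives. Since $f$ is smooth, $\Vert\theta_\eta^ju\Vert\leq C(\eta)\Vert u\Vert$, with $C$ locally bounded on all of $TY$, even where these covers degenerate (\S\ref{s-hodge}).

\medskip

5. The norm of the last non-zero $\theta^ju$ is a birational invariant, and its logarithm is plurisubharmonic (psh). It thus gives a psh function of the tangent vectors of $Z$, which step 4 bounds on the orbifold tangent bundle. This implies that $K_Z+\Delta$ is big (\S\ref{s-end}).

\medskip

6. Hence $\ka(X)=\ka(X_z)+\dim Z=\kappa(X_y)+\ka(Y_z)+\dim Z=\kappa(X_y)+\ka(Y)$.

\medskip

{\bf Sources:} The statements in steps 1 and 3, and their combination in step 6, are Campana's (\cite{Ca22}, \cite{Ca04}, \cite{Ca07}); we include short proofs. Extracting a root and iterating the Higgs field is the method of Viehweg and Zuo (\cite{VZ01}, \cite{VZ02}), also followed in \cite{O26a}. Metrics made from such iterates appear in \cite{VZ03}, and an analytic treatment of canonically polarised families in \cite{BPW}. The idea of descending to an orbifold base and applying Theorem \ref{cp} there comes from \cite{JK}, \cite{T16}, \cite{AC}. The simplification lies in steps 2, 4 and 5: we descend a function instead of a sheaf, and to extend this function an upper bound suffices.

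\section{Birational isotriviality and variation.}

{\bf Convention:} Morphisms are algebraic, and fibrations are projective, surjective, with connected fibres. `General' refers to a dense Zariski open set, and `very general' to a countable intersection of such sets. Finite \'etale covers preserve $\ka$, so by Stein factorisation we may assume that $f$ is a fibration. Its relative dimension is $n$. By \cite{Siu}, $\kappa(X_y)$ does not depend on $y$.

\medskip

We use two standard properties of the Iitaka dimension (\cite{Mo}, \S1). First, it is invariant under finite surjective pull-back. Second, let $h:V\to Z$ be a fibration of projective manifolds, $L$ a divisor on $V$, and $H$ an ample divisor on $Z$. Then, for $z$ very general:
\begin{equation}\label{easy}
\kappa(V,L)\leq\kappa(V_z,L|_{V_z})+\dim Z.
\end{equation}
When the right side is not $-\infty$, equality holds if and only if $L-\varepsilon h^*H$ is $\Q$-effective for some rational $\varepsilon>0$ (Fujita's lemma).

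\begin{definition}
Let $K:=\C(Y)$. A field of definition of $f$ is an algebraically closed field $k$, with $\C\subset k\subset\ol K$, such that $X_{\ol K}$ is birational to $F_{\ol K}$ for some smooth projective $k$-variety $F$. The least transcendence degree of such a field is $\Var(f)$. If $\Var(f)=0$, we call $f$ birationally isotrivial.
\end{definition}

\subsection{Families without variation.}\label{s-iso}

\begin{proposition}\label{iso}
If $f:X\to Y$ is a smooth fibration with $\Var(f)=0$, then $\ka(X)=\kappa(X_y)+\ka(Y)$.
\end{proposition}

\begin{proof}
Let $\nu:\ol Y'\to\ol Y$ be a finite normal cover over which $X$ becomes birational to $F\times\ol Y'$. Write also $\nu:\ol X'\to\ol X$ for the normalisation of $\ol X$ in $\C(F\times\ol Y')$. Fix $m>0$ and a basis $(e_i)$ of $H^0(F,mK_F)$. A rational $m$-canonical form on $\ol X'$ which is regular on the generic fibre can be written uniquely as $\sigma=\sum e_i\otimes\sigma_i$, with $\sigma_i$ rational $m$-canonical forms on $\ol Y'$.

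$\bullet$ Let $Y'$ be the smooth locus of $\nu^{-1}(Y)$, and $f':X'\to Y'$ the base change of $f$. As $f$ is smooth, $X'$ is smooth and $K_{X'/Y'}=\nu^*K_{X/Y}$. By birational invariance, the $e_i$ form a frame of $f'_*\cO(mK_{X'/Y'})$. So $\sigma$ is a section of $\nu^*(mK_X)$ over $X$ if and only if all the $\sigma_i$ are sections of $\nu^*(mK_Y)$ over $Y$.

$\bullet$ Along a prime divisor lying over $D_X$ or $D_Y$, being a section of $\nu^*(m\ol K_X)$ or $\nu^*(m\ol K_Y)$ means having a pole of order at most $m$. Moreover, the pull-back of a logarithmic $m$-canonical form by a dominant generically finite rational map has a pole of order at most $m$ along every prime divisor.

Apply these two observations first to $\sigma\in H^0(m\ol K_X)$, using the map $F\times\ol Y'\dashrightarrow X$. Then apply them to $\sigma_i\in H^0(m\ol K_Y)$, using the map $\ol X'\dashrightarrow F\times Y$. We obtain:
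\begin{align*}
h^0(m\ol K_X)&\leq h^0(mK_F)\cdot h^0(\nu^*m\ol K_Y),\\
h^0(\nu^*m\ol K_X)&\geq h^0(mK_F)\cdot h^0(m\ol K_Y).
\end{align*}
The claim follows, since $\nu^*$ preserves Iitaka dimensions.
\end{proof}

\subsection{A fibration carrying the variation.}\label{s-g}

From now on $f$ is as in Theorem \ref{main}, and $d:=\Var(f)>0$. Fix a field of definition $k$ with a transcendence basis $\beta_1,\dots,\beta_d$. The coefficients of the minimal polynomials of the $\beta_i$ over $K$ generate, over $\C$, a subfield of $K$. Let $K_0$ be its algebraic closure in $K$. These polynomials are also the minimal polynomials over $K_0$. Therefore:

\medskip

$(*)$ $k\subset\ol{K_0}$, and $\ol{K_0}$ is algebraic over the field generated by the conjugates of the $\beta_i$ over $K_0$.

\medskip

Let $Z_0$ be a projective manifold with function field $K_0$, and let $p\geq d$ be its dimension. Blow up $\ol Y$ so that $\ol Y\to Z_0$ is a fibration. Replace $Y$ by its inverse image, and $X$ by the base change. These proper modifications change neither $\ka(Y)$ nor $\ka(X)$. We choose $\ol X$ so that it maps to $\ol Y$.

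By $(*)$, $\ol{K_0}$ is a field of definition of $f$. Thus, over a finite cover of $Y$, the family $X$ is birational to the pull-back of a family over a finite cover of $Z_0$. For $z\in Z_0$ general, the smooth fibration $X_z\to Y_z$ is therefore birationally isotrivial, and Proposition \ref{iso} gives:
\begin{equation}\label{fibre}
\ka(X_z)=\kappa(X_y)+\ka(Y_z).
\end{equation}

\section{Geometry of the orbifold base.}\label{s-orb}

\subsection{The pair $(Z,\Delta)$.}

A dominant rational map $V\dashrightarrow S$ of normal projective varieties is \emph{non-contracting} if the image of each prime divisor of $V$ has codimension at most one in $S$.

\begin{lemma}\label{nc}
1. Any dominant rational map $V\dashrightarrow S$ becomes non-contracting after a modification of $S$ alone.

2. Suppose that $V'\dashrightarrow S'$ lies over a non-contracting map $V\dashrightarrow S$, where $V'\to V$ is a finite cover and $S'\to S$ is a generically finite cover. Then $V'\dashrightarrow S'$ is non-contracting.
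\end{lemma}

\begin{proof}
For 1, flatten the graph over $S$, and consider the strict transforms of the divisors of $V$. For 2, the image in $S'$ of a divisor of $V'$ maps onto the image in $S$ of a divisor of $V$.
\end{proof}

Choose a smooth modification $Z\to Z_0$ such that $g:\ol Y\dashrightarrow Z$ and $g\circ f:\ol X\dashrightarrow Z$ are non-contracting. Let $U\subset Z$ be a dense Zariski open set which embeds in $Z_0$, and over which $Y$ is smooth and surjective. Blowing up further, we assume that $Z\setminus U$ is a simple normal crossing divisor.

If a prime divisor $E$ of $\ol X$ or $\ol Y$ dominates a prime divisor $P\subset Z$, let $a_E$ be its multiplicity in the pull-back of $P$. Put:
$$m_P:=\inf\{a_E : E\subset\ol Y,\ E\not\subset D_Y,\ g(E)=P\},\quad \Delta:=\sum_P\Big(1-\frac1{m_P}\Big)P,$$
with $\inf\emptyset=+\infty$. The support of $\Delta$ is contained in $Z\setminus U$.

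Since $f$ is smooth, a prime divisor of $X$ which does not dominate $Y$ is the pull-back of a prime divisor of $Y$. Hence, for $V=X$ as well as for $V=Y$:
\begin{equation}\label{mult}
a_E\geq m_P\quad\text{if $E\subset\ol V$ dominates $P$ and $E\not\subset D_V$.}
\end{equation}
Near a general point of any $E$ dominating $P$, there are coordinates with $E=\{x_1=0\}$ and $P=\{z_1=0\}$ in which the map to $Z$ reads:
\begin{equation}\label{loc}
(z_1,\dots,z_p)=(x_1^{a_E},x_2,\dots,x_p).
\end{equation}

\subsection{Additivity when $K_Z+\Delta$ is big.}

\begin{theorem}[\cite{Ca04}, 4.13; \cite{Fu}, 1.1]\label{wp}
Let $h:V\to S$ be a fibration of projective manifolds, and $D$ a reduced simple normal crossing divisor on $V$. Then $h_*\cO(m(K_{V/S}+D))$ is weakly positive for all $m>0$.
\end{theorem}

We use it through the following immediate consequence. If one of these sheaves is non-zero, and $G$ is a big $\Q$-divisor on $S$, then a multiple of $K_{V/S}+D+h^*G$ has a non-zero section over the complement of a subset of codimension two of $S$.

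\begin{proposition}\label{add}
If $K_Z+\Delta$ is big, then $\ka(V)=\ka(V_z)+p$ for $V\in\{X,Y\}$ and $z$ very general.
\end{proposition}

\begin{proof}
By \eqref{easy}, we may assume that $\ka(V_z)\geq0$. Let $L$ be ample on $Z_0$; we omit pull-back signs for divisors coming from $Z_0$ or $Z$. Take a rational $\varepsilon>0$ such that $K_Z+\Delta-\varepsilon L$ is big. By Fujita's lemma, it suffices to show that $\ol K_V-\varepsilon L$ is $\Q$-effective.

Only finitely many $a_E$ exceed $1$. Extracting a root of a rational function and resolving, we get a smooth generically finite cover $Z_1\to Z$ whose ramification indices over each $P$ are divisible by all the $a_E$ with $E$ dominating $P$. Let $\nu:V_1\to\ol V$ be the normalisation in the field $\C(V)\otimes_{\C(Z)}\C(Z_1)$. Choose a resolution $V_2\to V_1$, isomorphic over the generic point of $Z_1$, such that $V_2\to Z_1$ is a morphism and the horizontal part $D_2$ of the inverse image of $D_V$ has simple normal crossings. Put:
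$$N:=K_{V_2/Z_1}+D_2+(K_Z+\Delta).$$
The map $V_1\dashrightarrow Z_1$ is non-contracting. So Theorem \ref{wp} gives a non-zero rational section of a multiple of $N-\varepsilon L$ which is regular at the generic point of every prime divisor $E_1$ of $V_1$.

It remains to check that $N\leq\nu^*\ol K_V$ along each $E_1$, for the natural identification of the two sides over the generic point of $Z_1$. If $E_1$ dominates $Z$, there is equality. Otherwise $E:=\nu(E_1)$ dominates some $P$. Use \eqref{loc}, with $a:=a_E$, and write $Z_1\to Z$ as $z_1=w_1^{ac}$. Then $V_1$ is locally given by $x_1=w_1^c$, so it is smooth over $Z_1$, with fibre coordinates $x_{p+1},\dots,x_{\dim V}$. Thus the $\Q$-line bundle $N$ is generated by:
$$z_1^{1/m_P}\frac{dz_1}{z_1}\wedge dx_2\wedge\dots\wedge dx_{\dim V}=a\,x_1^{a/m_P}\frac{dx_1}{x_1}\wedge dx_2\wedge\dots\wedge dx_{\dim V}.$$
The pole is at most logarithmic, and by \eqref{mult} there is no pole if $E\not\subset D_V$. So $\nu^*(\ol K_V-\varepsilon L)$ is $\Q$-effective, and so is $\ol K_V-\varepsilon L$.
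\end{proof}

\subsection{A criterion for bigness.}

Let $\pi:Z_\Delta\to Z$ be a smooth finite Galois cover adapted to $\Delta$ (a Kawamata cover, see \cite{CP19}, \S5). The orbifold tangent bundle $\cT$ is a vector bundle on $Z_\Delta$, equal to $\pi^*TZ$ away from $\Delta$. Over a general point of a prime divisor $P=\{z_1=0\}$, it has the frame:
\begin{equation}\label{frame}
z_1^{1-1/m_P}\partial_{z_1},\ \partial_{z_2},\ \dots,\ \partial_{z_p}.
\end{equation}

\begin{theorem}[\cite{CP19}, 7.11]\label{cp}
If there is a non-zero map $\pi^*L\to(\cT^*)^{\otimes N}$, with $N>0$ and $L$ a big line bundle on $Z$, then $K_Z+\Delta$ is big.
\end{theorem}

\section{Hodge norms.}\label{s-hodge}

\subsection{Classical facts.}

Let $M\to S$ be a smooth projective morphism of relative dimension $n$, with $S$ a connected quasi-projective manifold. The fibres may be disconnected. For $\xi\in T_tS$, let
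$$\theta_\xi:H^{i,j}(M_t)\to H^{i-1,j+1}(M_t)$$
be the cup product with the Kodaira--Spencer class, that is, the graded part of the Gauss--Manin connection. These operators commute with one another. They are linear in $\xi$, and holomorphic on $TS$.

Let $u\in H^0(M,K_{M/S})$. Cup product with any K\"ahler class of $M$ commutes with $\theta$, and kills $u$ for reasons of type. So $\theta^j_\xi u\in H^{n-j,j}(M_t)$ is primitive for \emph{every} K\"ahler form on $M$. For each such form, the $L^2$ norm of its harmonic representative is therefore given by:
\begin{equation}\label{norm}
\Vert\theta_\xi^ju\Vert^2=\Big\vert\int_{M_t}\theta^j_\xi u\wedge\ol{\theta^j_\xi u}\,\Big\vert.
\end{equation}
This number is compatible with base change. It is also unchanged under pull-back by a fibrewise birational morphism of smooth projective families.

We need two properties of the Hodge metric on primitive cohomology (\cite{CMP}, Chapter 13).

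\medskip

$\bullet$ \emph{Griffiths' formula.} The curvature $\Theta$ of the Hodge bundles satisfies $\langle\Theta(\zeta,\ol\zeta)e,e\rangle=\Vert\theta_\zeta e\Vert^2-\Vert\theta_\zeta^*e\Vert^2$.

$\bullet$ \emph{The Schwarz lemma.} The operator norm of $\theta_{\gamma'(0)}$ is bounded uniformly over all holomorphic maps $\gamma$ from the unit disc $\mathbb D$ to $S$.

\begin{lemma}\label{psh}
Assume $u\neq0$, and let $r\geq0$ be the largest integer such that $\theta_\xi^ru\neq0$ for some $\xi$. Then $\xi\mapsto\log\Vert\theta^r_\xi u\Vert$ is psh on the total space $TS$.
\end{lemma}

\begin{proof}
Differentiating $\theta_{\xi+\lambda\zeta}^{r+1}u=0$ at $\lambda=0$ gives $\theta_\zeta\theta_\xi^ru=0$ for all $\zeta$. So $e(\xi):=\theta_\xi^ru$ is a holomorphic section, killed by $\theta$, of the pull-back of a Hodge bundle to $TS$. Griffiths' formula gives $\langle\Theta e,e\rangle\leq0$, and hence $\log\Vert e\Vert$ is psh.
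\end{proof}

\subsection{An estimate independent of the cover.}

\begin{lemma}\label{key}
Let $f:X\to Y$ be smooth and projective, of relative dimension $n$. There is a locally bounded function $C:TY\to\mathbb R$ with the following property.

Let $Y'\to Y$ be \'etale, $M\to Y'$ smooth projective of relative dimension $n$, and $\rho:M\to X$ a morphism over $Y$. Let $u$ be a section of $\rho^*K_{X/Y}$, viewed also as a relative $n$-form on $M$. Then, for all $y'\in Y'$ with image $y$, all $\eta\in T_{y'}Y'=T_yY$, and all $j$:
$$\Vert\theta_\eta^ju\Vert\leq C(\eta)\,\Vert u\Vert.$$
\end{lemma}

\begin{proof}
Fix a K\"ahler form $\omega$ on $X$. Let $\tilde\eta$ be the lift of $\eta$ along $X_y$ which is orthogonal to $X_y$. Contraction with the Kodaira--Spencer form $\ol\partial\tilde\eta$ is a $C^\infty$ bundle map $\iota:\Lambda^{i,j}X_y\to\Lambda^{i-1,j+1}X_y$. Let $C(\eta)$ be the maximum on $X_y$ of the pointwise norms of $\iota^0,\dots,\iota^n$. It is locally bounded, because $f$ is a proper submersion.

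$\bullet$ The section $\iota^ju$ of $\rho^*\Lambda^{n-j,j}X_y$ defines, through $d\rho$, a form $v_j$ on $M_{y'}$. We claim that $v_j$ is a Dolbeault representative of $\pm\theta_\eta^ju$.

To see this, restrict both families to a disc tangent to $\eta\neq0$. Up to sign, $\theta_\eta$ is then the connecting map of:
$$0\to\Omega^{i-1}_{M_{y'}}\to\Omega^i_M|_{M_{y'}}\to\Omega^i_{M_{y'}}\to0.$$
Take the analogous sequence on $X_y$, and tensor it with $K_{X_y}^{-1}$. Its connecting map is induced by $\pm\iota$. The rule $\alpha\mapsto u\cdot\rho^*\alpha$ maps this sequence to the one displayed, and sends $1\in H^0(\Omega^n_{X_y}\otimes K_{X_y}^{-1})$ to $u$. The claim follows from the naturality of connecting maps.

$\bullet$ Let $\omega_M$ be a K\"ahler form on $M$, and $\omega_\varepsilon:=\rho^*\omega+\varepsilon\omega_M$. For the metrics $\omega_\varepsilon$ and $\omega$, the map $d\rho$ has norm at most $1$. Hence $|v_j|_{\omega_\varepsilon}\leq C(\eta)|u|_\omega$ pointwise, where $|u|_\omega$ is the norm in $\rho^*K_{X_y}$. Harmonic forms minimise the $L^2$ norm in their Dolbeault class, so:
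$$\Vert\theta_\eta^ju\Vert^2\leq C(\eta)^2\int_{M_{y'}}|u|^2_\omega\,\frac{\omega_\varepsilon^n}{n!}.$$
By \eqref{norm}, the left side does not depend on $\varepsilon$. As $\varepsilon\to0$, the integral tends to $\int|u|_\omega^2\,\rho^*\omega^n/n!=\Vert u\Vert^2$.
\end{proof}

\section{The general case.}\label{s-end}

\subsection{The choice of the form $u$.}

\begin{theorem}[\cite{Kaw}, 1.1]\label{kaw}
Let $w:W\to B$ be a fibration of projective manifolds whose very general fibre has a good minimal model. If $\Var(w)=\dim B$, then $\kappa(W,K_{W/B})=\kappa(W_b)+\dim B$.
\end{theorem}

Recall the field $k$ of \S\ref{s-g} and its $k$-variety $F$. Spread $F$ out to a fibration $w:W\to B$ of projective manifolds, with $\C(\beta_1,\dots,\beta_d)\subset\C(B)\subset k$. The minimality of $d$ gives $\Var(w)=d=\dim B$. The general fibre of $w$ is birational to a fibre of $f$, so it has a good minimal model.

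By $(*)$, there is a normal finite Galois cover $q:Z'\to Z$ with $\C(B)\subset\C(Z')\subset\ol{K_0}$. This inclusion defines a dominant map $\tau:Z'\dashrightarrow B$. We blow up $B$ to make $\tau$ non-contracting.

Next we apply semistable reduction in codimension one (\cite{KKMS}; \cite{V83}, \S6). This replaces $B$ by a generically finite cover, and $W$ by a smooth model of its pull-back. We enlarge $Z'$ accordingly, and $\tau$ remains non-contracting by Lemma \ref{nc}. Outside a closed subset $R\subset B$ of codimension at least two, $w$ now has the local form:
$$(t_1,\dots,t_d)=(x_0\cdots x_e,\,x_{n+1},\dots,x_{n+d-1}),\qquad 0\leq e\leq n.$$

Let $H$ be an effective very ample divisor on $B$, and put $A:=q_*\tau^*H$. Then $q^*A=\sum_\gamma(\tau\circ\gamma)^*H$, where $\gamma$ runs through the Galois group of $q$. By $(*)$, the product of the maps $\tau\circ\gamma$ is generically finite onto its image. Hence \emph{$A$ is big}.

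Let $\Sigma\subset B$ be an effective divisor containing the critical values of $w$. By Theorem \ref{kaw} and Fujita's lemma, some $mK_{W/B}$ has a section $s\neq0$ with $\operatorname{div}(s)\geq w^*(H+\Sigma)$. Extract an $m$-th root $u$ of $s$, and let $\widetilde W\to W$ be a resolution of one component of the resulting cover. Let $B^0\subset B\setminus(H\cup\Sigma)$ be a dense Zariski open set over which $\widetilde W$ is smooth. Over $B^0$, $u$ is a non-zero relative $n$-form on $\widetilde W$.

If $h$ is a local equation of $H$, then:
\begin{equation}\label{growth}
\Vert u\Vert=O(|h|^{1/m})\quad\text{near each point of }B\setminus R.
\end{equation}
Indeed, $\Vert u\Vert^2$ is a constant multiple of $\int_{W_b}|s|^{2/m}$. In a chart as above, $K_{W/B}$ is generated by $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_e}{x_e}\wedge dx_{e+1}\wedge\dots\wedge dx_n$. If $e=0$, the chart contributes $O(|h|^{2/m})$ to the integral. If $e>0$, then $s$ is divisible by $ht_1$, and $|t_1|\leq|x_i|\leq1$ for $i\leq e$. The contribution is then $O(|ht_1|^{2/m}\,\vert\log|t_1|\vert^e)$, which is again $O(|h|^{2/m})$.

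\subsection{The orbifold base is of general type.}

\begin{proposition}\label{big}
The divisor $K_Z+\Delta$ is big.
\end{proposition}

\begin{proof}
Let $Z^0\subset U$ be a dense Zariski open set over which $q$ is \'etale and $\tau$ is a morphism to $B^0$. Let $\tau_1,\dots,\tau_l$, with $l=\deg q$, be the local branches of $\tau\circ q^{-1}$ on $Z^0$. Let $r$ be given by Lemma \ref{psh}, for the family $\widetilde W$ over $B^0$. For $\xi\in TZ^0$, put:
$$\psi(\xi):=\sum_{i=1}^l\log\Vert\theta^r_{d\tau_i(\xi)}u\Vert.$$
This function is single-valued and psh. It is not identically $-\infty$, since $\tau$ is dominant. It satisfies $\psi(\lambda\xi)=\psi(\xi)+rl\log|\lambda|$ for $\lambda\in\C^*$.

Let $P$ be any prime divisor of $Z$. We claim that near a general point of $P$, for $\xi\in T_zZ^0$ with bounded coordinates $c_1,\dots,c_p$ in the frame \eqref{frame}:
\begin{equation}\label{claim}
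\Vert\theta^r_{d\tau_i(\xi)}u\Vert\leq\mathrm{const}\cdot\Vert u\Vert_{\tau_i(z)}\qquad(1\leq i\leq l).
\end{equation}

$\bullet$ \emph{The case $m_P=+\infty$.} Locally, $Z^0=\mathbb D^*\times\mathbb D^{p-1}$. By homogeneity we may assume that the $c_j$ are small. Then $\xi$ is the derivative at $0$ of the disc $\lambda\mapsto(z_1\exp(c_1\lambda),z_2+c_2\lambda,\dots,z_p+c_p\lambda)$ in $Z^0$. Each $\tau_i$ continues along this disc, and the Schwarz lemma gives \eqref{claim}.

$\bullet$ \emph{The case $m_P<+\infty$.} Choose $E\not\subset D_Y$ dominating $P$, with $a_E=m_P$. In the coordinates \eqref{loc}, $dg$ sends $\frac1{m_P}\partial_{x_1},\partial_{x_2},\dots,\partial_{x_p}$ to the frame \eqref{frame}. So $\xi=dg(\eta)$, where $\eta\in T_yY$ stays in a compact subset of $TY$. By continuity, it suffices to prove \eqref{claim} for such $\eta$ with $y$ in a dense Zariski open set $Y^0\subset g^{-1}(Z^0)$.

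For $Y^0$ small enough, there is a connected finite \'etale cover $Y'\to Y^0$, with $\C(Z')\subset\C(Y')\subset\ol K$, such that $X':=X\times_YY'$ is birational to $W\times_BY'$ over $Y'$. Resolve the map $\widetilde W\times_BY'\dashrightarrow X'$, and shrink $Y^0$ again. We get a smooth projective family $M\to Y'$, with a fibrewise birational morphism to $\widetilde W\times_BY'$ and a morphism $\rho:M\to X$ over $Y$.

By birational invariance, $s$ induces a regular section of $mK_{X'/Y'}$. Its $m$-th root $u$ is therefore a regular section of $\rho^*K_{X/Y}$, and Lemma \ref{key} applies. The norms \eqref{norm} are the same on $M$ and on $\widetilde W$. So each point $y'\in Y'$ over $y$ gives \eqref{claim}, with the constant $C(\eta)$, for the branch determined by the image of $y'$ in $Z'$.

Every branch arises in this way. Indeed, $K_0$ is algebraically closed in $K$, so the \'etale cover $Y^0\times_ZZ'$ of $Y^0$ is connected, and $Y'$ maps onto it. This proves \eqref{claim}.

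$\bullet$ \emph{Conclusion.} Let $\alpha$ be a local equation of $A$. Since $\tau$ is non-contracting, it is defined at the points of $Z'$ over a general point of $P$, and sends them outside $R$. By \eqref{growth}, $\prod_i\Vert u\Vert_{\tau_i(z)}=O(|\alpha|^{1/m})$ near such a point of $P$. Together with \eqref{claim}, this shows that
$$\psi-\tfrac1m\log|\alpha|$$
is locally bounded above on the total space of $\cT$, outside an analytic subset of codimension at least two. By the removable singularity theorems for psh functions, it extends to a psh function on $\cT$ over the whole domain of $\alpha$.

These extensions are the weights of a singular metric with semi-positive curvature on $\cO(rl)-\frac1m\pi^*A$, over the bundle $\mathbb P(\cT)$ of lines in $\cT$. This class is thus pseudo-effective. On the other hand, $\cO(1)$ is relatively ample and $A$ is big, so $\cO(1)+c\,\pi^*A$ is big for some integer $c>0$. Adding $cm$ times the first class to the second, we find that $\cO(1+cmrl)$ is big.

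For $L$ ample on $Z$, Kodaira's lemma now gives a non-zero map $\pi^*L\to\Sym^N\cT^*\subset(\cT^*)^{\otimes N}$ for some $N>0$. We conclude by Theorem \ref{cp}.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

If $\Var(f)=0$, apply Proposition \ref{iso}. Otherwise, Propositions \ref{big} and \ref{add}, together with \eqref{fibre}, give for $z$ very general:
$$\ka(X)=\ka(X_z)+p=\kappa(X_y)+\ka(Y_z)+p=\kappa(X_y)+\ka(Y).$$
Each equality also holds when its terms are $-\infty$. \qed

\begin{remark}\label{last}
Assume $\Var(f)>0$. By \eqref{mult} and \eqref{loc}, sections of multiples of $K_Z+\Delta$ lift to sections of powers of the saturation of $g^*K_Z$ in $\Omega^p_{\ol Y}(\log D_Y)$. This sheaf thus has Iitaka dimension $p>0$, so that $Y$ is not special. This recovers the isotriviality theorem of \cite{AC} and \cite{T21} in the form used in \cite{Ca22}.
\end{remark}

\begin{thebibliography}{KKMS}

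\bibitem[AC]{AC} E. Amerik, F. Campana, \emph{Specialness and isotriviality for regular algebraic foliations}, Ann. Inst. Fourier 68 (2018).

\bibitem[BPW]{BPW} B. Berndtsson, M. P\u aun, X. Wang, \emph{Algebraic fiber spaces and curvature of higher direct images}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[Ca04]{Ca04} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004), 499--630.

\bibitem[Ca07]{Ca07} F. Campana, \emph{Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes}, J. Inst. Math. Jussieu 10 (2011), 809--934.

\bibitem[Ca22]{Ca22} F. Campana, \emph{Kodaira additivity, birational isotriviality and specialness}, arXiv:2207.05412.

\bibitem[CP19]{CP19} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

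\bibitem[CMP]{CMP} J. Carlson, S. M\"uller-Stach, C. Peters, \emph{Period mappings and period domains}, 2nd ed., Cambridge Univ. Press, 2017.

\bibitem[Fu]{Fu} O. Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. 75 (2017), 73--118.

\bibitem[FF]{FF} O. Fujino, T. Fujisawa, \emph{On the Kodaira dimension}, arXiv:2407.09210.

\bibitem[JK]{JK} K. Jabbusch, S. Kebekus, \emph{Positive sheaves of differentials coming from coarse moduli spaces}, Ann. Inst. Fourier 61 (2011).

\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. reine angew. Math. 363 (1985), 1--46.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Mo]{Mo} S. Mori, \emph{Classification of higher-dimensional varieties}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 269--331.

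\bibitem[O26a]{O26a} OpenAI, \emph{The reverse logarithmic Kodaira inequality and additivity}, preprint (2026), github.com/openai/math.

\bibitem[O26b]{O26b} OpenAI, \emph{Orbifold and logarithmic Iitaka subadditivity}, preprint (2026), github.com/openai/math.

\bibitem[Pa]{Pa} S. G. Park, \emph{Logarithmic base change theorem and smooth descent of positivity of log canonical divisor}, Algebra Number Theory 20 (2026), no. 3.

\bibitem[Pop]{Pop} M. Popa, \emph{Conjectures on the Kodaira dimension}, preprint (2021).

\bibitem[PS22]{PS22} M. Popa, C. Schnell, \emph{On the behavior of Kodaira dimension under smooth morphisms}, preprint (2022).

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, in: Complex Geometry, Springer, 2002.

\bibitem[T16]{T16} B. Taji, \emph{The isotriviality of smooth families of canonically polarized manifolds over a special quasi-projective base}, Compos. Math. 152 (2016).

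\bibitem[T21]{T21} B. Taji, \emph{Birational geometry of smooth families of varieties admitting good minimal models}, arXiv:2005.01025.

\bibitem[V83]{V83} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.

\bibitem[VZ01]{VZ01} E. Viehweg, K. Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. 10 (2001).

\bibitem[VZ02]{VZ02} E. Viehweg, K. Zuo, \emph{Base spaces of non-isotrivial families of smooth minimal models}, in: Complex Geometry, Springer, 2002.

\bibitem[VZ03]{VZ03} E. Viehweg, K. Zuo, \emph{On the Brody hyperbolicity of moduli spaces for canonically polarized manifolds}, Duke Math. J. 118 (2003).

\end{thebibliography}

\end{document}
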